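\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\err}{err}
\DeclareMathOperator{\supp}{supp}

\title{An Optimal Birthday Repetition Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{birthday repetition} $\cG^{k\times l}$ of a two-prover game $\cG$, the provers receive independent random sets of $k$ and $l$ questions and must satisfy every constraint between the two sets. Let $\cG$ be biregular, with value $1-\eps$, at most $n$ questions per prover and answers of total length $c$. Manurangsi and Raghavendra proved that $\val(\cG^{k\times l})\le 2\exp(-\Omega(\eps^6kl/(c^2n)))$. We prove that
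\[
\val(\cG^{k\times l})\le \exp\left(-\frac{\eps kl}{100\,n}\right)
\]
for all $k$ and $l$ and for every alphabet. This is optimal up to the constant $100$. The proof does not use parallel repetition. It bounds the order of vanishing of a polynomial that counts four-cycles of winning question pairs. We also obtain the following results.
\begin{itemize}
\item For a regular game of value $\omega$ in which each constraint is satisfiable, the exponent improves to $\Omega(\min\{k,l,\frac{1-\omega}{\omega}\cdot\frac{kl}{n}\})$. This is tight when $k$ and $l$ are comparable and at most $n/4$.
\item When the degree and the alphabet are bounded and each prover sees a vanishing fraction of its questions, $\val(\cG^{k\times l})=\exp(-(\eps\pm o(1))s)$, where $s$ is the expected number of constraints checked.
\item The main bound extends to any fixed number of provers.
\end{itemize}
\end{abstract}

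\tableofcontents

\section{Introduction}

Birthday repetition turns a two-prover game into a \emph{free} game, one in which the two questions are independent. Aaronson, Impagliazzo and Moshkovitz~\cite{AIM14} introduced it to prove quasi-polynomial lower bounds for approximating free games. The same idea underlies lower bounds for Nash equilibria~\cite{BKW15}, {\sc Densest $k$-Subgraph}~\cite{BKRW17,Man17} and dense CSPs~\cite{MR17}. This paper determines how quickly the operation reduces the value of a game. We start with the definitions.

\begin{definition}[Two-prover game]
A game $\cG$ has finite question sets $X,Y$, finite alphabets $\Sigma_X,\Sigma_Y$, a distribution $\cQ$ on $X\times Y$, and a constraint $P_{(x,y)}:\Sigma_X\times\Sigma_Y\to\{0,1\}$ for each \emph{edge} $(x,y)\in E=\supp(\cQ)$. Its value $\val(\cG)$ is the largest $\cQ$-measure of a set of edges that one assignment of answers to $X\cup Y$ satisfies.
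\end{definition}

\begin{definition}[Birthday repetition]
In $\cG^{k\times l}$, one prover receives a uniformly random $k$-subset $S$ of $X$ and the other receives an independent uniformly random $l$-subset $T$ of $Y$. Each prover answers all the questions it has received. They win if the answers satisfy every edge in $E\cap(S\times T)$.
\end{definition}

For the rest of the introduction, $\cQ$ is uniform on $E$, the graph $(X,Y,E)$ is biregular, and $n=\max\{|X|,|Y|\}$. Aaronson et al.\ showed that $\val(\cG^{k\times l})\le\val(\cG)+O(\sqrt{n/kl})$ and asked whether the value decays exponentially in $kl/n$. Manurangsi and Raghavendra showed that it does. To our knowledge, their bounds have remained the best available.

\begin{theorem}[\cite{MR17}]\label{thm:mr}
If $\val(\cG)=1-\eps$ and $c=\log(|\Sigma_X||\Sigma_Y|)$, then
\[
\val(\cG^{k\times l})\le 2(1-\eps/2)^{\Omega(\eps^5kl/(c^2n))}.
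\]
For projection games, $\eps^5/c^2$ can be replaced by $\eps^3$.
\end{theorem}

Thus the known exponent is of order $\eps^6kl/(c^2n)$ in general and $\eps^4kl/n$ for projection games. The proof embeds a parallel repetition of $\cG$ in $\cG^{k\times l}$ and applies the parallel repetition theorem~\cite{Raz98,Hol09,Rao11}. Parallel repetition necessarily loses something in both parameters: its rate is not linear in $\eps$~\cite{Raz11}, and it depends on the alphabet~\cite{FV02}. Manurangsi and Raghavendra asked for the correct dependence on $\eps$ and $c$ in Theorem~\ref{thm:mr}. Our main result is that birthday repetition suffers neither loss.

\begin{theorem}[Informal; see Theorem~\ref{thm:main}]\label{thm:main-inf}
If $\val(\cG)=1-\eps$, then $\val(\cG^{k\times l})\le\exp(-\eps kl/(100n))$ for all $k$ and $l$.
\end{theorem}

The formal statement needs neither regularity nor a uniform $\cQ$. The bound is optimal up to the constant, even for unique games with binary answers (Proposition~\ref{prop:tight}).

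\subsection*{Low-Value Games}

Parallel repetition becomes more effective when the value of the game is small~\cite{DS14,BG15}. A second question in~\cite{MR17} is whether the same holds for birthday repetition, where one might expect the bound $\val(\cG)^{\Omega(kl/n)}$. The true exponent turns out to be polynomial in $1/\val(\cG)$, until it saturates.

\begin{theorem}[Informal; see Theorem~\ref{thm:low}]\label{thm:low-inf}
Suppose that $|X|=|Y|=n$, that each constraint is satisfiable on its own, and that $\val(\cG)=\omega$. Then
\[
\val(\cG^{k\times l})\le\exp\left(-\Omega\left(\min\left\{k,\ l,\ \frac{1-\omega}{\omega}\cdot\frac{kl}{n}\right\}\right)\right).
\]
\end{theorem}

Since $(1-\omega)/\omega\ge\log(1/\omega)$, this gives $\val(\cG^{k\times l})\le\omega^{\Omega(kl/n)}$ whenever $k,l\le n/\log(1/\omega)$. Proposition~\ref{prop:tight} gives matching examples. They also show that $\omega^{\Omega(kl/n)}$ is false if $k$ and $l$ are unrestricted.

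\subsection*{The Exact Exponent for Bounded Alphabets}

The verifier of $\cG^{k\times l}$ checks $s=kl|E|/(|X||Y|)$ edges on average. Provers who follow one optimal assignment of $\cG$ violate $\eps s$ edges on average, and when $S$ and $T$ are sparse they win with probability about $e^{-\eps s}$. For bounded alphabets we show that no strategy achieves a better exponent.

\begin{theorem}[Informal; see Theorem~\ref{thm:exact}]
Suppose that the degree and the alphabets are bounded, $k=o(|X|)$ and $l=o(|Y|)$. Then $\val(\cG^{k\times l})=\exp(-(\eps\pm o(1))s)$.
\end{theorem}

Here a larger degree helps the verifier. With unrestricted alphabets it need not: even for complete bipartite graphs, the exponent $kl/n$ can be correct up to a logarithmic factor (Proposition~\ref{prop:free}).

\subsection*{Techniques and Related Work}

Fix a strategy for $\cG^{k\times l}$ and consider the bipartite graph of pairs $(S,T)$ on which it wins. A biclique in this graph yields a single assignment satisfying every edge among the questions that its sets cover. It therefore suffices to find a biclique that covers almost all questions. Independent random sets need $\log(1/\eps)$ layers on each side to cover a $1-\eps$ fraction, and this costs a logarithmic factor in the exponent. We avoid that loss by counting four-cycles in which the two sets on each side are correlated. The count is a polynomial in the two correlation parameters. It is bounded on a complex region that does not depend on the game, and it has a zero of high order if no four-cycle covers almost everything. These two facts force it to be small.

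Counting bicliques was used by Manurangsi~\cite{Man17} to analyze a birthday construction for {\sc Densest $k$-Subgraph}; see also~\cite{Pop26}. Cloning provers by the Cauchy--Schwarz inequality is central to the recent work on multiplayer parallel repetition~\cite{BM26,Gem26,Mit26}. Our analytic lemma rests on a polynomial case of Bernstein's theorem on separately analytic functions~\cite{Ber12,JP11}, which we prove by his method. Bounding the order of a zero of a bounded polynomial is a classical theme~\cite{BEK99}, and Friedgut~\cite{Fri08} used negatively correlated noise and a vanishing condition to study $t$-intersecting families. The recent preprint~\cite{SSH26} also uses dimension-free bounds on polynomials under complex perturbations, for a different problem. The proof of Theorem~\ref{thm:exact} is separate, and draws on the conditioning technique of~\cite{BRS11,RT12}.

\subsection*{Organization of the Paper}

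Section~\ref{sec:prelim} fixes notation and collects standard bounds. Section~\ref{sec:main} proves the main theorem and its extension to more provers. Section~\ref{sec:low} treats low-value games, and Section~\ref{sec:exact} determines the exact exponent for bounded alphabets. Section~\ref{sec:lower} gives the lower bounds, and Section~\ref{sec:open} lists what remains open.

\section{Preliminaries and Notations}\label{sec:prelim}

\subsection{Two-Prover Games}

Logarithms are natural. We regard $X$ and $Y$ as disjoint, assume $1\le k\le|X|$ and $1\le l\le|Y|$, and write
\[
p=k/|X|,\qquad q=l/|Y|.
\]
The maximum degree of $(X,Y,E)$ is $d_{max}$. A game is \emph{uniform} if $\cQ$ is uniform on $E$. Allowing the provers private randomness does not change the value of a game.

A set $U\subseteq X\cup Y$ is \emph{satisfiable} if some assignment satisfies every edge with both endpoints in $U$. Let $\tau(\cG)$ be the least number of questions whose deletion from $X\cup Y$ leaves a satisfiable set. Each question meets at most $d_{max}$ edges, so a uniform game of value $1-\eps$ has
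\begin{equation}\label{eq:tau}
\tau(\cG)\ge\eps|E|/d_{max}.
\end{equation}

It is convenient to have a version of birthday repetition in which the questions are selected independently.

\begin{definition}
For $a>0$, the game $\cG^{[a]}$ is played like $\cG^{k\times l}$, except that the sets $A\subseteq X$ and $B\subseteq Y$ sent to the provers contain each question independently with probability $1-e^{-a}$.
\end{definition}

\subsection{Information Theory}

We write $H$ for entropy, $I$ for mutual information and $D_{KL}$ for Kullback--Leibler divergence. Besides the chain rule and the data processing inequality, we use Pinsker's inequality $\|\mu-\nu\|_1\le\sqrt{2D_{KL}(\mu\|\nu)}$ and the bound
\begin{equation}\label{eq:supp}
D_{KL}(\mu\|\nu)\ge-\log\nu(\supp\mu)\ge1-\nu(\supp\mu).
\end{equation}

\subsection{Some Useful Bounds}

The first bound is the easy complete multipartite case of Sidorenko's inequality~\cite{Sid93}. It and the next lemma are proved in Appendix~\ref{app}.

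\begin{lemma}\label{lem:sid}
Let $\Omega_1,\dots,\Omega_r$ be finite probability spaces and let $W:\Omega_1\times\dots\times\Omega_r\to[0,1]$ have mean $v$. For each $i$, draw $m_i\ge1$ samples $S_i^1,\dots,S_i^{m_i}$ from $\Omega_i$, all independently. Then
\[
\E\prod_{j_1,\dots,j_r}W(S_1^{j_1},\dots,S_r^{j_r})\ge v^{m_1\cdots m_r}.
\]
\end{lemma}

\begin{lemma}\label{lem:avoid}
Let $E'\subseteq X\times Y$ and $\beta<1$. Suppose that every $l$-subset of $Y$ has at most $\beta|X|-k$ neighbors in $E'$. Then the sets $S,T$ of $\cG^{k\times l}$ span no edge of $E'$ with probability at least $\exp(-pq|E'|/(1-\beta))$.
\end{lemma}

We also need two tail bounds. The first is Chernoff's: if $Z$ is a sum of independent $[0,d]$-valued variables, then $\Pr[Z\ge2\E Z]\le\exp(-\E Z/(3d))$. The second is Janson's.

\begin{theorem}[{\cite[Theorem 2.14]{JLR00}}]\label{thm:janson}
Let $U$ contain each element of a finite set independently, and let $Z$ count the members of a family $\mathcal F$ of subsets that lie in $U$. Let $\overline\Delta=\sum\Pr[e\cup e'\subseteq U]$, summed over ordered pairs $e,e'\in\mathcal F$ that intersect, including $e=e'$. Then $\Pr[Z\le\E Z/2]\le\exp(-(\E Z)^2/(8\overline\Delta))$.
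\end{theorem}

\section{Birthday Repetition Theorem}\label{sec:main}

We now state the main theorem in full.

\begin{theorem}\label{thm:main}
For every two-prover game $\cG$ and all $k,l$,
\[
\val(\cG^{k\times l})\le\exp\left(-\frac{kl\,\tau(\cG)}{100\,|X||Y|}\right).
\]
In particular, if $\cG$ is uniform and $\val(\cG)=1-\eps$, then
\[
\val(\cG^{k\times l})\le\exp\left(-\frac{\eps\,kl\,|E|}{100\,d_{max}|X||Y|}\right).
\]
\end{theorem}

A biregular graph has $|E|=d_{max}\min\{|X|,|Y|\}$, so Theorem~\ref{thm:main-inf} follows. The proof passes through the game $\cG^{[4]}$, in which each prover sees about $98\%$ of its questions.

\begin{lemma}\label{lem:poisson}
For every $a>0$, $\val(\cG^{k\times l})^{(a/p+1)(a/q+1)}\le\val(\cG^{[a]})$.
\end{lemma}

{\bf Proof Idea.} The provers of $\cG^{[a]}$ cover their sets by about $a/p$ and $a/q$ independent questions of $\cG^{k\times l}$. They win whenever these questions form a biclique of winning pairs.

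\begin{lemma}\label{lem:dense}
$\val(\cG^{[4]})\le\exp(-\tau(\cG)/4)$.
\end{lemma}

{\bf Proof Idea.} Every four-cycle of winning pairs misses at least $\tau(\cG)$ questions. Hence a suitably weighted count of four-cycles vanishes to order $\tau(\cG)$ at the correlation for which no question is ever missed. The next lemma turns this into a bound on the count for independent sets of questions.

\begin{lemma}\label{lem:poly}
Let $r\ge1$ and $0<\lambda\le4/(13^r+3)$. Let $F\in\mathbb C[z_1,\dots,z_r]$ satisfy $|F|\le1$ at every point that has one coordinate in the closed unit disc and all other coordinates in $[-\lambda,0]$. If $(z+\lambda)^\tau$ divides $F(z,\dots,z)$, then $|F(0,\dots,0)|\le e^{-\tau}$.
\end{lemma}

{\bf Proof Idea.} The hypothesis allows only one coordinate to be complex. By comparing Laurent coefficients, we show that all coordinates may be complex at once in a smaller region. The maximum principle then applies.

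The first two lemmas give the theorem at once.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $p,q\le1$, we have $(4/p+1)(4/q+1)\le25/(pq)$. By Lemmas~\ref{lem:poisson} and~\ref{lem:dense},
\[
\val(\cG^{k\times l})^{25/(pq)}\le\val(\cG^{[4]})\le\exp(-\tau(\cG)/4).
\]
This is the first bound, and the second follows from~\eqref{eq:tau}.
\end{proof}

\subsection{$\cG^{k\times l}$ vs $\cG^{[a]}$: Covering by Independent Sets}

\begin{proof}[Proof of Lemma~\ref{lem:poisson}]
Fix an optimal strategy for $\cG^{k\times l}$. We may assume that its value $v$ is positive. Draw $N$ from the Poisson distribution with mean $a|X|$, draw $x_1,\dots,x_N\in X$ uniformly and independently, and let $A=\{x_1,\dots,x_N\}$. The numbers of occurrences of the questions are independent Poisson variables of mean $a$, so $A$ is distributed as in $\cG^{[a]}$.

Split the sequence into $m_1=\lceil N/k\rceil$ consecutive batches of at most $k$ terms. Independently extend the set of terms of the $i$-th batch to a uniformly random $k$-subset $S_i$ of $X$. Given $N$, the sets $S_1,\dots,S_{m_1}$ are independent, and by symmetry each is uniform. In the same way, and independently, generate $N'$, $B$ and $T_1,\dots,T_{m_2}$ on the side of $Y$.

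On receiving $A$, the first prover of $\cG^{[a]}$ privately samples the rest of this experiment conditioned on $A$. It answers $x\in A$ as the fixed strategy does on the first $S_i$ containing $x$. The second prover does likewise. If the fixed strategy wins on every pair $(S_i,T_j)$, then every edge between $A$ and $B$ is satisfied.

By Lemma~\ref{lem:sid}, the provers win with probability at least $v^{m_1m_2}$ given $N$ and $N'$. This also holds when $m_1m_2=0$. By convexity and independence, $\E v^{m_1m_2}\ge v^{\E m_1\E m_2}$. Finally, $\E m_1\le a/p+1$ and $\E m_2\le a/q+1$.
\end{proof}

\subsection{The Value of $\cG^{[4]}$: Counting Correlated Four-Cycles}\label{sec:cycle}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Put $\delta=e^{-4}$, $\pi=1-\delta$ and $\lambda=\delta/\pi$. Then $\lambda<1/43=4/(13^2+3)$. Let $\mu$ be the distribution on $\{0,1\}$ with $\mu(1)=\pi$. The function $\chi$ with $\chi(1)=\sqrt\lambda$ and $\chi(0)=-1/\sqrt\lambda$ has mean $0$ and variance $1$ under $\mu$. For $z\in\mathbb C$ and bits $b,b'$, define
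\[
\nu_z(b,b')=\mu(b)\mu(b')\bigl(1+z\chi(b)\chi(b')\bigr).
\]
These four numbers sum to one. Explicitly,
\[
\nu_z(1,1)=\pi^2(1+\lambda z),\qquad\nu_z(1,0)=\nu_z(0,1)=\pi\delta(1-z),\qquad\nu_z(0,0)=\pi\delta(z+\lambda).
\]
Identify subsets of $X$ with their indicator vectors, and set $\nu_z(A_1,A_2)=\prod_{x\in X}\nu_z(A_1(x),A_2(x))$. This weight has three properties.
\begin{enumerate}
\item[(i)] For $z\in[-\lambda,0]$ it is a probability distribution. For $z=0$ it is the distribution of two independent sets, each distributed as in $\cG^{[4]}$.
\item[(ii)] As a polynomial in $z$, $\nu_z(A_1,A_2)$ is divisible by $(z+\lambda)^{|X\setminus(A_1\cup A_2)|}$.
\item[(iii)] If $h:2^X\to[0,1]$ and $|z|\le1$, then $\bigl|\sum_{A_1,A_2}\nu_z(A_1,A_2)h(A_1)h(A_2)\bigr|\le1$.
\end{enumerate}
The first two can be read from the formulas. For the third, recall that the functions $\chi_K(A)=\prod_{x\in K}\chi(A(x))$, for $K\subseteq X$, are orthonormal under $\mu^{\otimes X}$. Expanding the product that defines $\nu_z$ shows that the sum equals $\sum_Kz^{|K|}\widehat h(K)^2$, where $\widehat h(K)=\E[h\chi_K]$ is real. Its modulus is at most $\sum_K\widehat h(K)^2=\E h^2\le1$. We define $\nu_w(B_1,B_2)$ for subsets of $Y$ in the same way.

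Fix an optimal strategy for $\cG^{[4]}$, of value $v$, and let $W(A,B)\in\{0,1\}$ indicate that it wins on $(A,B)$. Define
\[
F(z,w)=\sum_{A_1,A_2\subseteq X}\ \sum_{B_1,B_2\subseteq Y}\nu_z(A_1,A_2)\,\nu_w(B_1,B_2)\prod_{i,j\in\{1,2\}}W(A_i,B_j).
\]
By (i) and Lemma~\ref{lem:sid}, $F(0,0)\ge v^4$.

Next let $|z|\le1$ and $w\in[-\lambda,0]$. For fixed $B_1,B_2$, the product of the four values of $W$ is $h(A_1)h(A_2)$, where $h(A)=W(A,B_1)W(A,B_2)$. By (i) and (iii), $F(z,w)$ is an average of numbers of modulus at most one. Thus $|F(z,w)|\le1$, and the same holds with the roles of $z$ and $w$ exchanged.

Finally, consider a term in which all four values of $W$ are one. Give each $x\in A_1\cup A_2$ the answer it receives in the first $A_i$ containing it, and treat $B_1\cup B_2$ likewise. Every edge between these two unions is then satisfied, because the strategy wins on each pair $(A_i,B_j)$. Hence
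\[
|X\setminus(A_1\cup A_2)|+|Y\setminus(B_1\cup B_2)|\ge\tau(\cG).
\]
By (ii), $(z+\lambda)^{\tau(\cG)}$ divides $F(z,z)$. Lemma~\ref{lem:poly} with $r=2$ now gives $v^4\le F(0,0)\le e^{-\tau(\cG)}$.
\end{proof}

\subsection{Proof of the Polynomial Lemma}

\begin{proof}[Proof of Lemma~\ref{lem:poly}]
Let $R=13^r$ and $\psi(\zeta)=\frac\lambda4(\zeta+\zeta^{-1}-2)$. The map $\psi$ sends the unit circle onto $[-\lambda,0]$. On the circles $|\zeta|=R$ and $|\zeta|=1/R$ it satisfies $|\psi|\le\frac\lambda4(R+3)\le1$.

Let $\Delta$ be the degree of $F$. For a positive integer $N$, expand
\[
F(\psi(\zeta_1),\dots,\psi(\zeta_r))^N=\sum_{\alpha\in\mathbb Z^r}c_\alpha\zeta_1^{\alpha_1}\cdots\zeta_r^{\alpha_r}.
\]
At most $(2N\Delta+1)^r$ coefficients are nonzero. Fix $\alpha$ and choose $i$ with $|\alpha_i|$ largest. Consider the torus on which $|\zeta_j|=1$ for $j\ne i$, while $|\zeta_i|=R$ if $\alpha_i\ge0$ and $|\zeta_i|=1/R$ otherwise. By hypothesis, the left side has modulus at most one on this torus. Cauchy's estimate gives
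\[
|c_\alpha|\le R^{-|\alpha_i|}\le13^{-(|\alpha_1|+\dots+|\alpha_r|)}.
\]
So if $\zeta_1=\dots=\zeta_r=\zeta$ and $|\zeta|=13$, every term of the expansion has modulus at most one. Taking $N$-th roots and letting $N\to\infty$, we obtain
\[
|F(z,\dots,z)|\le1\qquad\text{for all }z\in\Gamma:=\{\psi(\zeta):|\zeta|=13\}.
\]
The curve $\Gamma$ is an ellipse with foci $-\lambda$ and $0$. For $z=\psi(\zeta)\in\Gamma$,
\[
|z+\lambda|=\frac\lambda4\cdot\frac{|\zeta+1|^2}{|\zeta|}\ge\frac{36}{13}\lambda>e\lambda.
\]
Write $F(z,\dots,z)=(z+\lambda)^\tau F_0(z)$ with $F_0$ a polynomial. Then $|F_0|\le(e\lambda)^{-\tau}$ on $\Gamma$, and by the maximum principle also at $0$. Therefore $|F(0,\dots,0)|=\lambda^\tau|F_0(0)|\le e^{-\tau}$.
\end{proof}

\subsection{More Than Two Provers}

An $r$-prover game has disjoint question sets $X_1,\dots,X_r$ and a constraint on each edge in a set $E\subseteq X_1\times\dots\times X_r$. In $\cG^{k_1\times\dots\times k_r}$, the provers receive independent uniform subsets $S_i\subseteq X_i$ of sizes $k_i$ and must satisfy all edges in $S_1\times\dots\times S_r$. We define $\tau(\cG)$ and $\cG^{[a]}$ as before, and \eqref{eq:tau} remains true.

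\begin{theorem}\label{thm:multi}
For every $r$-prover game $\cG$ with $r\ge2$,
\[
\val(\cG^{k_1\times\dots\times k_r})\le\exp\left(-\frac{\tau(\cG)}{(6r)^r}\prod_{i=1}^r\frac{k_i}{|X_i|}\right).
\]
\end{theorem}

\begin{proof}
Let $p_i=k_i/|X_i|$ and $a=3r-1$. If all $r$ provers use the strategy from the proof of Lemma~\ref{lem:poisson}, then Lemma~\ref{lem:sid} gives
\[
\val(\cG^{[a]})\ge\val(\cG^{k_1\times\dots\times k_r})^{\prod_i(3r/p_i)},
\]
since $a/p_i+1\le3r/p_i$. Define $\nu_z$ as in Section~\ref{sec:cycle}, now with $\delta=e^{-a}$. Then $\lambda=1/(e^{3r-1}-1)\le4/(13^r+3)$. With $W$ the winning indicator of an optimal strategy for $\cG^{[a]}$, put
\[
F(z_1,\dots,z_r)=\sum_{(A_i^1,A_i^2)_{i\le r}}\ \prod_{i=1}^r\nu_{z_i}(A_i^1,A_i^2)\prod_{j\in\{1,2\}^r}W(A_1^{j_1},\dots,A_r^{j_r}).
\]
Once the sets of all provers except the $i$-th are fixed, the last product has the form $h(A_i^1)h(A_i^2)$. So (i) and (iii) give the bound that Lemma~\ref{lem:poly} requires. If the last product is one, then the union of the $2r$ sets is satisfiable, so (ii) gives divisibility by $(z+\lambda)^{\tau(\cG)}$. Lemmas~\ref{lem:sid} and~\ref{lem:poly} yield $\val(\cG^{[a]})^{2^r}\le F(0,\dots,0)\le e^{-\tau(\cG)}$. Combining the two estimates proves the theorem.
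\end{proof}

\section{Birthday Repetition of Low-Value Games}\label{sec:low}

\begin{theorem}\label{thm:low}
For every uniform two-prover game $\cG$ of value $\omega$ and all $k,l$,
\[
\val(\cG^{k\times l})\le\exp\left(-\frac{|E|}{25000\,d_{max}}\min\left\{p,\ q,\ d_{max}\,pq,\ \frac{1-\omega}{\omega}\,pq\right\}\right),
\]
where the last term is omitted if $\omega=0$.
\end{theorem}

A bipartite graph has a matching with at least $|E|/d_{max}$ edges. So if each constraint is satisfiable, then $\omega\ge1/d_{max}$ and the third term is redundant. This gives Theorem~\ref{thm:low-inf}. Throughout the section, let
\[
d=d_{max},\qquad m=|E|/d,\qquad\theta=\max\{\omega,1/d\}.
\]

\begin{lemma}\label{lem:unsat}
Let $32\theta\le\rho\le1$, and let $U$ contain each question of $X\cup Y$ independently with probability $\rho$. Then $U$ is satisfiable with probability at most $\exp(-\rho m/48)$.
\end{lemma}

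{\bf Proof Idea.} Disjoint satisfiable sets can be satisfied simultaneously. So after deleting questions that meet at most half of the edges, every satisfiable set keeps only an $O(\theta)$ fraction of its edges inside. A random set keeps an $\Omega(\rho)$ fraction inside.

\begin{proof}[Proof of Theorem~\ref{thm:low}]
Suppose first that $\theta>1/64$. Then either $\omega>1/64$, or $\omega\le1/64$ and $d<64$. In both cases $\min\{d,(1-\omega)/\omega\}\le128(1-\omega)$, and Theorem~\ref{thm:main} implies the claim.

Otherwise let $a=\max\{p,q,64\theta\}\le1$ and $\rho=1-e^{-a}\ge a/2$. The provers can win $\cG^{[a]}$ only when $A\cup B$ is satisfiable. As $(a/p+1)(a/q+1)\le4a^2/(pq)$, Lemmas~\ref{lem:poisson} and~\ref{lem:unsat} give
\[
\val(\cG^{k\times l})\le\exp\left(-\frac{pq}{4a^2}\cdot\frac{am}{96}\right)=\exp\left(-\frac{m}{384}\min\left\{q,\ p,\ \frac{pq}{64\theta}\right\}\right).
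\]
The theorem follows because $1/\theta\ge\min\{d,(1-\omega)/\omega\}$ and $384\cdot64<25000$.
\end{proof}

\subsection{Random Subgames Are Rarely Satisfiable}

\begin{proof}[Proof of Lemma~\ref{lem:unsat}]
For a set $V$ of questions, let $e(V)$ be the number of edges inside $V$, and let $\vol(V)$ be the sum of the degrees of its elements in $(X,Y,E)$. Choose a maximal family of pairwise disjoint satisfiable sets $V_1,V_2,\dots$ with $e(V_i)>2\theta\vol(V_i)$, and let $V$ be their union. One assignment satisfies the edges inside all the $V_i$, so
\[
2\theta\vol(V)\le\sum_ie(V_i)\le\omega|E|\le\theta|E|.
\]
Hence at least $|E|/2$ edges avoid $V$. Put $Z=e(U\setminus V)$. If $U$ is satisfiable, then so is $U\setminus V$, and maximality gives
\begin{equation}\label{eq:peel}
Z\le2\theta\vol(U).
\end{equation}

We have $\E Z\ge\rho^2|E|/2$. Each edge meets fewer than $2d$ others and $\rho d\ge1$, so in Theorem~\ref{thm:janson} we have $\overline\Delta\le(1+2\rho d)\E Z\le3\rho d\E Z$. Also $\E\vol(U)=2\rho|E|$. The bounds of Janson and Chernoff give
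\[
\Pr[Z\le\rho^2|E|/4]\le e^{-\rho m/48},\qquad\Pr[\vol(U)\ge4\rho|E|]\le e^{-2\rho m/3}.
\]
If neither event occurs, then $Z>\rho^2|E|/4\ge8\theta\rho|E|>2\theta\vol(U)$, which contradicts~\eqref{eq:peel}. So $U$ is satisfiable with probability at most $2e^{-\rho m/48}$.

To remove the factor $2$, apply this bound to the disjoint union of $N$ copies of $\cG$. That game has the same $\omega$ and $d$. Its parameter $m$ is $N$ times larger, and the probability in question is raised to the power $N$. Take $N$-th roots and let $N\to\infty$.
\end{proof}

\section{The Exact Exponent for Bounded Alphabets}\label{sec:exact}

\begin{theorem}\label{thm:exact}
For all $\gamma>0$ and $\kappa\ge1$ there is $\eta>0$ with the following property. Let $\cG$ be a uniform biregular game of value $1-\eps$ with $|\Sigma_X|,|\Sigma_Y|\le\kappa$, and let $s=pq|E|$. If $s\le\eta\min\{k,l\}$, then
\[
e^{-(\eps+\gamma)s}\le\val(\cG^{k\times l})\le e^{-(\eps-\gamma)s}.
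\]
\end{theorem}

The hypothesis on $s$ holds whenever $d_{max}\max\{p,q\}\le\eta$. Note that $\eta$ does not depend on the degree. We always take $\eta<1/2$.

For the upper bound, fix an optimal strategy of value $e^{-D}$. We may assume $D\le s$, so that $D\le\eta\min\{k,l\}$. Draw $x_1,\dots,x_k\in X$ uniformly and independently, and extend $\{x_1,\dots,x_k\}$ to a uniformly random $k$-subset $S$. Let $A_i$ be the pair consisting of $x_i$ and the answer that the strategy gives to $x_i$ on $S$. Write $A=(A_1,\dots,A_k)$, and independently define $B=(B_1,\dots,B_l)$ on the side of $Y$.

From now on we condition on the provers winning. Then no pair $(A_i,B_j)$ is a violated edge. The conditioning multiplies probabilities by at most $e^D$, so
\begin{equation}\label{eq:info}
I(A;B)\le D,\qquad H(A)\ge H(x_1,\dots,x_k)\ge k\log|X|-D,
\end{equation}
and the analogous entropy bound holds for $B$.

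For functions $f$ on $X\times\Sigma_X$ and $g$ on $Y\times\Sigma_Y$, define
\[
\|f\|=\E_{x\in X}\sum_\sigma|f(x,\sigma)|,\qquad V(f,g)=\E_{(x,y)\in E}\ \sum_{\sigma,\sigma':\,P_{(x,y)}(\sigma,\sigma')=0}f(x,\sigma)g(y,\sigma'),
\]
with $\|g\|$ defined similarly. The form $V$ is bilinear. By biregularity,
\begin{equation}\label{eq:lip}
|V(f,g)|\le\kappa\|f\|\max|g|\qquad\text{and}\qquad|V(f,g)|\le\kappa\|g\|\max|f|.
\end{equation}
The \emph{density} of $A_i$ given a random variable $C$ is the random function $(x,\sigma)\mapsto|X|\Pr[A_i=(x,\sigma)\mid C]$. Let $f_i$ be the density of $A_i$ given $A_{<i}$, and let $f_i^C$ be its density given $(A_{<i},C)$. Pinsker's inequality, concavity of the square root and the chain rule give
\begin{equation}\label{eq:pinsker}
\frac1k\sum_i\E\|f_i^C-f_i\|\le\sqrt{2I(A;C)/k}.
\end{equation}
Fix $M>1$ and an integer $K\ge2$, to be chosen later. Write $\widehat f=\min\{f,M\}$ pointwise, and let $\bar f=\frac1k\sum_i\widehat f_i$. This is determined by $A$ and takes values in $[0,M]$. Define $g_j$, $g_j^C$ and $\bar g$ symmetrically. Finally, put
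\[
\err(f)=\E_{x\in X}\Bigl|1-\sum_\sigma f(x,\sigma)\Bigr|,
\]
which measures how far a nonnegative $f$ is from a randomized assignment.

\begin{lemma}\label{lem:chain}
$D/s\ge\E V(\bar f,\bar g)-2\kappa M\sqrt{2\eta}$.
\end{lemma}

{\bf Proof Idea.} The chain rule splits $I(A;B)$ into $kl$ terms. Each term is at least the probability that independent samples from its two marginals form a violated edge.

\begin{lemma}\label{lem:decouple}
There is a random variable $C$ such that $u=\E[\bar f\mid C]$ and $u'=\E[\bar g\mid C]$ satisfy
\[
\E V(\bar f,\bar g)\ge\E V(u,u')-\frac{\kappa^2M^2}{\sqrt K},\qquad\E\err(u),\ \E\err(u')\le\frac\kappa{\log M}+2\sqrt{2K\eta}.
\]
\end{lemma}

{\bf Proof Idea.} Revealing a few copies of $B$ makes $\bar f$ and $\bar g$ nearly uncorrelated. These copies carry too little information to bias the questions.

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
We start with the lower bound. Let the provers follow an optimal assignment of $\cG$, and let $E'$ be the set of $\eps|E|$ edges that it violates. An $l$-subset of $Y$ has at most $l|E|/|Y|=s|X|/k\le\eta|X|$ neighbors. Also $k\le k|E|/|Y|=s|X|/l\le\eta|X|$. By Lemma~\ref{lem:avoid}, the provers win with probability at least $\exp(-\eps s/(1-2\eta))$, which suffices for small $\eta$.

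For the upper bound, we claim that all nonnegative functions $u,u'$ satisfy
\[
V(u,u')\ge\eps-\err(u)-\err(u').
\]
To see this, independently give each $x$ the answer $\sigma$ with probability $u(x,\sigma)/\max\{1,\sum_{\sigma''}u(x,\sigma'')\}$, and an arbitrary answer with the remaining probability. Treat $Y$ in the same way using $u'$. By biregularity, the expected fraction of violated edges is at most $V(u,u')+\err(u)+\err(u')$. It is also at least $\eps$, which proves the claim.

Together with Lemmas~\ref{lem:chain} and~\ref{lem:decouple}, the claim gives
\[
\frac Ds\ge\eps-\frac{2\kappa}{\log M}-\frac{\kappa^2M^2}{\sqrt K}-4\sqrt{2K\eta}-2\kappa M\sqrt{2\eta}.
\]
Choose $M$ large, then $K$ large, then $\eta$ small, so that the right side is at least $\eps-\gamma$.
\end{proof}

\subsection{Mutual Information vs Violated Edges}

\begin{proof}[Proof of Lemma~\ref{lem:chain}]
Given $(A_{<i},B_{<j})$, the densities of $A_i$ and $B_j$ are $f_{ij}:=f_i^{B_{<j}}$ and $g_{ij}:=g_j^{A_{<i}}$. Independent samples with these densities form a violated edge with probability $\frac s{kl}V(f_{ij},g_{ij})$, whereas the actual pair $(A_i,B_j)$ never does. By~\eqref{eq:info}, the chain rule and~\eqref{eq:supp},
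\[
D\ge\sum_{i,j}I(A_i;B_j\mid A_{<i},B_{<j})\ge\frac s{kl}\sum_{i,j}\E V(f_{ij},g_{ij}).
\]
Truncation does not increase $V$ on nonnegative functions, and it does not increase distances. So by~\eqref{eq:lip},
\[
V(f_{ij},g_{ij})\ge V(\widehat f_{ij},\widehat g_{ij})\ge V(\widehat f_i,\widehat g_j)-\kappa M\bigl(\|f_{ij}-f_i\|+\|g_{ij}-g_j\|\bigr).
\]
Take expectations and average over $i$ and $j$. The first term on the right becomes $\E V(\bar f,\bar g)$. Since $I(A;B_{<j})\le\eta k$ and $I(B;A_{<i})\le\eta l$, inequality~\eqref{eq:pinsker} and its counterpart for $B$ bound each of the two averaged norms by $\sqrt{2\eta}$.
\end{proof}

\subsection{Decoupling the Provers}

\begin{proof}[Proof of Lemma~\ref{lem:decouple}]
Let $B^1,\dots,B^K$ be independent given $A$, each with the conditional distribution of $B$. The functions $u_t=\E[\bar f\mid B^1,\dots,B^t]$, for $0\le t\le K$, form a martingale. For the norm $\|f\|_2^2=\E_x\sum_\sigma f(x,\sigma)^2$, orthogonality of the increments gives $\sum_{t<K}\E\|u_{t+1}-u_t\|_2^2\le\kappa M^2$. As $\|f\|\le\sqrt\kappa\|f\|_2$, there is $t<K$ with
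\[
\E\|u_{t+1}-u_t\|\le\kappa M/\sqrt K.
\]
Identify $B$ with $B^{t+1}$ and put $C=(B^1,\dots,B^t)$, so that $u=u_t$. Since $\bar g$ is determined by $B$, bilinearity and~\eqref{eq:lip} give
\[
\E V(\bar f,\bar g)=\E V(u_{t+1},\bar g)\ge\E V(u,\bar g)-\frac{\kappa^2M^2}{\sqrt K}=\E V(u,u')-\frac{\kappa^2M^2}{\sqrt K}.
\]

It remains to bound the errors. Conditional independence gives $I(A;C)\le tD$, and data processing gives $I(B;C)\le D$. Both are at most $(K-1)D$. This is all that we use about $C$, so by symmetry it suffices to treat $u$.

For every $y\ge0$ we have $y-\min\{y,M\}\le(y\log y+1/e)/\log M$. Moreover, $\E\E_x\sum_\sigma f_i\log f_i=\log|X|-H(A_i\mid A_{<i})$. By~\eqref{eq:info},
\[
\frac1k\sum_i\E\|f_i-\widehat f_i\|\le\frac{\log|X|-H(A)/k+\kappa/e}{\log M}\le\frac{\eta+\kappa/e}{\log M}\le\frac\kappa{\log M}.
\]
Let $h_i=\E[f_i^C\mid C]$, which is the density of $A_i$ given $C$. The last display and~\eqref{eq:pinsker} imply
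\[
\E\Bigl\|u-\frac1k\sum_ih_i\Bigr\|\le\frac1k\sum_i\E\|\widehat f_i-f_i^C\|\le\frac\kappa{\log M}+\sqrt{2K\eta}.
\]
Now $\err(h_i)$ is the $\ell_1$-distance between the conditional distribution of $x_i$ and the uniform distribution. Also
\[
\sum_iH(x_i\mid C)\ge H(x_1,\dots,x_k)-I(A;C)\ge k\log|X|-KD.
\]
So Pinsker's inequality gives $\frac1k\sum_i\E\err(h_i)\le\sqrt{2K\eta}$. The functional $\err$ is convex and $1$-Lipschitz for $\|\cdot\|$, and the bound on $\E\err(u)$ follows.
\end{proof}

\section{Optimality of the Bounds}\label{sec:lower}

\subsection{Dependence on the Value}

\begin{proposition}\label{prop:tight}
Let $n$ be even and $k,l\le n/4$. Suppose that $\omega=1-t/(2n)$ for an integer $1\le t\le n/2$, or that $\omega=1/d$ for an integer $d\ge2$ with $2d\mid n$. Then there is a uniform regular game $\cG$ with $|X|=|Y|=n$, satisfiable constraints and value $\omega$ such that
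\[
\val(\cG^{k\times l})\ge\exp\left(-9\min\left\{k+l,\ \frac{1-\omega}\omega\cdot\frac{kl}n\right\}\right).
\]
In the first case, $\cG$ is a unique game with binary answers and $\tau(\cG)=t$.
\end{proposition}

\begin{proof}
In the first case, take $n/2$ disjoint four-cycles with binary answers. In $t$ of them, impose three equalities and one inequality. In the others, impose four equalities. The value is $1-t/(2n)$ and $\tau(\cG)=t$. An optimal assignment violates a matching of $t$ edges. Lemma~\ref{lem:avoid} with $\beta=3/4$ gives $\val(\cG^{k\times l})\ge\exp(-4pqt)=\exp(-8(1-\omega)kl/n)$, which implies the claim.

In the second case, take $n/d$ disjoint copies of $K_{d,d}$. The answer to a question names one of its neighbors, and an edge is satisfied if its endpoints name each other. The value is $1/d$. The provers win $\cG^{k\times l}$ whenever $S$ and $T$ span no edge. This happens if $S$ lies in the first half of the copies and $T$ in the second half, an event of probability at least $3^{-k-l}$. If $d\min\{k,l\}\le n/2$, then Lemma~\ref{lem:avoid}, with the sides exchanged if necessary, also gives the lower bound $\exp(-4dkl/n)$. If $d\min\{k,l\}>n/2$, then $k+l<4dkl/n$. In either case,
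\[
\val(\cG^{k\times l})\ge\exp\bigl(-(\log3)\min\{k+l,\ 4dkl/n\}\bigr).
\]
Since $d\le2(d-1)=2(1-\omega)/\omega$, the claim follows.
\end{proof}

The first family matches Theorem~\ref{thm:main}. The two families together match Theorem~\ref{thm:low-inf} when $k=\Theta(l)$. If we drop regularity, they match Theorem~\ref{thm:low} for all $k,l\le n/4$. Indeed, add $n$ isolated questions to each side. This does not decrease $\val(\cG^{k\times l})$, and the smaller of the two sets now consists of isolated questions with probability at least $3^{-\min\{k,l\}}$.

\subsection{Dependence on the Degree}

One might hope that games of value at most $1/2$ always have exponent $\Omega(\min\{k,l,s\})$, where $s=pq|E|$. This is false for large alphabets. In a free game with $k=l\le\sqrt{n/\log n}$, the value can remain bounded below by a constant although $s=k^2$. As in~\cite{FV02}, the example asks each prover to reveal its whole set of questions.

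\begin{proposition}\label{prop:free}
For $n\ge10^5$ and $k\le n/64$, there is a uniform game $\cG$ with $|X|=|Y|=n$, $E=X\times Y$ and $\val(\cG)\le1/2$ such that
\[
\val(\cG^{k\times k})\ge\exp\left(-9-128\,\frac{k^2}n\log\frac{en}k\right).
\]
\end{proposition}

\begin{proof}
Let $N=\binom nk$, $m=\lfloor n/(8k)\rfloor\ge8$ and $\rho=\exp(-8-8(\log N)/m)$. Let $W$ contain each pair of $k$-subsets of $X$ and $Y$ independently with probability $\rho$. Answers are $k$-subsets, and $(S,T)$ satisfies the edge $(x,y)$ if $x\in S$, $y\in T$ and $(S,T)\in W$.

In $\cG^{k\times k}$, each prover can answer every question with the set it received. So $\val(\cG^{k\times k})\ge|W|/N^2$. Since $\rho N^2\ge e^{-8}N\ge8$, Chebyshev's inequality shows that $|W|/N^2\ge\rho/2$ with probability at least $1/2$. As $m\ge n/(16k)$ and $\log N\le k\log(en/k)$, the number $\rho/2$ is at least the claimed bound.

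Suppose that an assignment $\phi$ has value above $1/2$. Draw $x_1,\dots,x_m$ and $y_1,\dots,y_m$ uniformly and independently. Call $x_i$ \emph{repeated} if $x_i\in\phi(x_{i'})$ for some $i'<i$, and likewise for $y_j$. Each is repeated with probability at most $mk/n\le1/8$. So for some outcome, at least $m^2/4$ pairs $(i,j)$ give a satisfied edge with neither endpoint repeated. The corresponding pairs $(\phi(x_i),\phi(y_j))$ are distinct elements of $W$. By a union bound over the $2m$ sets and the set of index pairs, $W$ contains such a configuration with probability at most
\[
N^{2m}\,2^{m^2}\rho^{m^2/4}=(2e^{-2})^{m^2}<1/2.
\]
Hence some $W$ has both required properties.
\end{proof}

\section{Conclusion and Open Problems}\label{sec:open}

The worst-case exponent of birthday repetition is linear in the gap $\eps$ and independent of the alphabet, and for small values it grows like $1/\val(\cG)$ until it saturates. This answers both questions in~\cite{MR17} about the rate of decay. Our bounds are optimal up to constants in the worst case over degrees and alphabets. They do not determine the exponent for every degree and alphabet size, and the following questions remain.

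\begin{itemize}
\item {\em What is the best constant in Theorem~\ref{thm:main}?} The first family in Proposition~\ref{prop:tight} and Lemma~\ref{lem:avoid} show that $1/100$ cannot be replaced by a number larger than $1$. We do not know whether $\val(\cG^{k\times l})\le e^{-pq\tau(\cG)}$ always holds.
\item {\em Does Theorem~\ref{thm:exact} hold for bounded degree and arbitrary alphabets?} In this case Theorem~\ref{thm:main} gives the exponent up to a factor that depends only on the degree. More generally, it would be interesting to interpolate between Theorem~\ref{thm:exact} and Proposition~\ref{prop:free}.
\end{itemize}

\appendix

\section{Proofs of the Preliminary Bounds}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:sid}]
Denote the expectation by $\Phi(m_1,\dots,m_r)$, and condition on all samples except those from $\Omega_i$. The product splits into $m_i$ independent and identically distributed nonnegative factors, one for each sample from $\Omega_i$. Its conditional expectation is therefore the $m_i$-th power of the conditional expectation of one factor. By Jensen's inequality,
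\[
\Phi(m_1,\dots,m_r)\ge\Phi(m_1,\dots,m_{i-1},1,m_{i+1},\dots,m_r)^{m_i}.
\]
Apply this for each $i$ in turn, and note that $\Phi(1,\dots,1)=v$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:avoid}]
Fix $T$ and let $J$ be its number of neighbors in $E'$. Using $1-y\ge e^{-y/(1-y)}$ for $0\le y<1$, the probability that $S$ avoids these neighbors is
\[
\prod_{i=0}^{k-1}\left(1-\frac J{|X|-i}\right)\ge\left(1-\frac J{|X|-k}\right)^k\ge\exp\left(-\frac{kJ}{|X|-k-J}\right)\ge\exp\left(-\frac{pJ}{1-\beta}\right).
\]
Since $\E J\le q|E'|$, Jensen's inequality completes the proof.
\end{proof}

\end{document}
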